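\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fP}{{\mathfrak P}}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

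\begin{document}

\title{A short proof of the non-existence of rational points on quaternionic Shimura varieties of large prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Matsuda proved that, over suitable number fields, the Shimura varieties of level $\Gamma_0(p_F)$ attached to a totally indefinite quaternion division algebra have no rational points for almost all totally split primes $p_F$.
We give a short proof which needs no classification of endomorphism algebras, no cohomological obstructions to descent, and no determination of the isogeny character.
It also removes the assumption that $p_F$ is totally split.
\end{abstract}

\section{Introduction}

Mazur \cite{Mazur} proved in 1978 that only finitely many primes occur as degrees of isogenies of elliptic curves over $\Q$.
Momose \cite{Momose} extended this to most quadratic fields, after sorting into three types the Galois characters that can act on the kernel of such an isogeny.
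Arai--Momose \cite{AM} and Arai \cite{AraiII,AraiIII} carried the method over to Shimura curves, and Matsuda \cite{Matsuda} to their higher dimensional analogues.

The purpose of this paper is to give simpler proofs of Matsuda's theorems.
Let $B$ be a totally indefinite quaternion division algebra over a totally real field $F$ of degree $d$.
For a prime $p_F$ of $F$ at which $B$ splits, and for $i=0,1$, write $M_i^B(p_F)$ for the associated Shimura variety over $\Q$ of level $\Gamma_i(p_F)$.
The first two results are local.

\begin{theorem}[see Theorem \ref{local}] \label{intro:Gamma1}
Let $k$ be a finite extension of $\Q_\ell$ with residue field $\F_q$.
Then $M_1^B(p_F)(k)=\varnothing$ for all $p_F$ outside a finite set which depends only on $q$ and $F$.
\end{theorem}

\begin{theorem}[see Theorem \ref{local}] \label{intro:torsion}
The primes which occur as orders of rational points of QM-abelian varieties over local fields with residue field $\F_q$ all divide a positive integer which depends only on $q$ and $d$.
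\end{theorem}

The main theorem and its variant concern a Galois number field $k$ containing $F$.
The symbols $\Delta$, $n_{\lcm}$ and $FR$ are defined at the end of this section.

\begin{theorem}[see Theorem \ref{global}] \label{intro:main}
Suppose that:
\begin{enumerate}
\item[(1)] $\gcd(h_k,d)=1$, where $h_k$ is the class number of $k$;
\item[(2)] no imaginary quadratic field has its Hilbert class field inside $k$;
\item[(3)] some rational prime $\ell_0\nmid n_{\lcm}\Delta$ has odd inertia degree in $k$, and $B$ is not split by $F(\sqrt{-\ell_0})$;
\item[(4)] $d=1$, or else $d=2$ and $\Gal(k/\Q)$ has exponent $2$.
\end{enumerate}
Then $M_0^B(p_F)(k)=\varnothing$ for all but finitely many $p_F$.
\end{theorem}

\begin{theorem}[see Theorem \ref{global}] \label{intro:variant}
The same conclusion holds, for any $d$, if condition (3) holds and $FR(\ell_1)\cap k=\varnothing$ for some rational prime $\ell_1$ which is totally split in $k$.
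\end{theorem}

These statements contain Theorems 1.1--1.4 of \cite{Matsuda}.
There the last two are obtained for those $p_F$ which are totally split over $\Q$, with $F$ Galois and $\ell_1\nmid n_{\lcm}h_k$.
We do not need these restrictions.

We keep the basic mechanism of the papers above, which goes back to Serre \cite{Serre}: the reciprocity law compares the values of a character on inertia at $p$ with its values on Frobenius elements.
The simplification has three sources.

First, we never identify the character.
In \cite{AraiIII,Matsuda} it is shown to be a specific power of the cyclotomic character, by means of generators of the class group.
Only then is $\ell_0$ brought in, through a computation modulo $p$ which depends on the exact exponent and on the $2$-adic valuation of $p-1$.
We treat $\ell_0$ like every other prime and obtain an equality of ideals in characteristic zero, in which the exponent is irrelevant.
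So the exponent may be taken very large, and no analysis of automorphism groups or of the inertia action is needed.

Second, we do not construct local models of a point of the coarse moduli space with prescribed residue field, which \cite{Matsuda} does by a cohomological study of descent.
An isomorphism between an abelian variety and its Frobenius conjugate already gives a Frobenius endomorphism of the geometric reduction (Lemma \ref{frobenius}).

Third, all that we need to know about this endomorphism follows from linear algebra on a symplectic plane (Lemma \ref{quadratic}).
This replaces the classification of endomorphism algebras in \cite[Section 4]{Matsuda}.

Several ingredients are adapted from earlier work.
Galois actions over fields of moduli appear in \cite{RdVP} and \cite[Section 6]{Matsuda}.
Lemma \ref{frobenius} is a version of a construction of Serre--Tate \cite[Section 2]{ST}.
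Larson--Vaintrob \cite{LV} use large exponents and $\overline{\F}_p$-valued characters for arbitrary abelian varieties defined over $k$.
Lemmata \ref{supersingular}--\ref{hilbert} are what remains of Momose's types 2 and 3, and the arguments there on roots of unity and on $\gcd(h_k,d)$ follow \cite[Section 6]{Matsuda}.
The bound behind Theorem \ref{intro:torsion} is known for all abelian varieties with potentially good reduction; see \cite{Clark}.
From \cite{Matsuda} we assume only the description of $M_i^B(p_F)$ as a coarse moduli scheme.

Section \ref{sec:prelim} recalls this description and proves two lemmata on QM-abelian varieties.
Section \ref{sec:local} treats Frobenius elements and gives Theorems \ref{intro:Gamma1} and \ref{intro:torsion}.
Section \ref{sec:global} gives Theorems \ref{intro:main} and \ref{intro:variant}.

\medskip
\textit{Notation.}
Fix a positive involution $*$ of $B$ and a maximal order $O_B$ stable under it.
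By Albert's theorem \cite[\S21, Theorem 2]{Mumford} we may identify $B\otimes_\Q\R$ with $M_2(\R)^d$ so that $*$ becomes transposition.
Let $\Delta$ be the product of the rational primes which ramify in $F$ or lie below a prime at which $B$ ramifies.
Let $n_{\lcm}$ be the least common multiple of the orders of the roots of unity of degree at most $2$ over $F$.

For a power $q$ of a prime $\ell$, let $FR(q)\subset\overline{\Q}$ be the set of roots of the polynomials
\begin{equation} \label{weil}
T^2-aT+q,\qquad a\in O_F,\quad |a|_v\le 2\sqrt q\ \text{ for all } v\mid\infty .
\end{equation}
This is a finite set of algebraic integers, all of whose conjugates have absolute value $\sqrt q$.
Put
\[
FR_B(q)=
\begin{cases}
FR(q)\setminus\{\pm\sqrt{-q}\} & \text{if $\ell\nmid\Delta$ and $F(\sqrt{-q})$ does not split $B$,}\\
FR(q) & \text{otherwise.}
\end{cases}
\]

The symbol $p_F$ always means a prime of $F$ at which $B$ splits, with residue field $\F_{p_F}$ of characteristic $p$.
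We choose a prime $\fP$ above $p_F$ in the ring of all algebraic integers, and write $\overline{\F}_p\supset\F_{p_F}$ for its residue field.
The absolute Galois group of a field $K$ is $G_K$.
Local fields are nonarchimedean, $I_K$ is the inertia group, and Frobenius elements are arithmetic.
The absolute norm of an ideal $\fq$ is $N(\fq)$.

\section{Preliminaries on QM-abelian varieties and their moduli} \label{sec:prelim}

By a \emph{QM-abelian variety} over a field we mean an abelian variety $A$ of dimension $2d$ with a unital homomorphism $O_B\to\End A$.
(The definition in \cite{Matsuda} includes a condition on the Lie algebra, which enters the moduli problem but none of our arguments.)
A \emph{$*$-polarization} is a polarization whose Rosati involution $\dagger$ induces $*$ on $B$.

Fix a nondegenerate alternating form on $\Lambda=O_B$ for which the adjoint of $b\in O_B$ is $b^*$, and a minimal left ideal $J$ of $\Lambda/p_F\Lambda\simeq M_2(\F_{p_F})$.
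In the group of $O_B$-linear symplectic similitudes of $\Lambda\otimes\hat\Z$, let $\Gamma_0(p_F)$ be the stabilizer of $J$ and $\Gamma_1(p_F)$ its pointwise stabilizer.
Then $M_i^B(p_F)$ is the coarse moduli scheme of $*$-polarized QM-abelian varieties with a level-$\Gamma_i(p_F)$ structure \cite[Section 3]{Matsuda}.
Over an algebraically closed field, such a structure is a $\Gamma_i(p_F)$-orbit of $O_B$-linear symplectic similitudes from $\Lambda\otimes\hat\Z$ onto the full Tate module of $A$.
It carries $J$ to a well-defined simple $O_B$-submodule $C\subset A[p_F]$.

Let $k$ be a field of characteristic zero, and let $x\in M_i^B(p_F)(k)$ be represented by an object $X$ over $\overline k$, with underlying $A$ and $C$.
The pairs
\[
g=(\sigma,u),\qquad \sigma\in G_k,\quad u\colon{}^\sigma X\xrightarrow{\ \sim\ }X,
\]
form a group $\cG$ under $(\sigma,u)(\sigma',u')=(\sigma\sigma',u\circ{}^\sigma u')$.
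The projection $\cG\to G_k$ is surjective, because $x$ is $k$-rational.
The group $\cG$ acts $O_B$-linearly on $A(\overline k)$ by $gP=u(\sigma P)$, and it preserves $C$.
Since $\End_{O_B}C=\F_{p_F}$, it acts on $C$ through a character
\[
\nu\colon\cG\to\F_{p_F}^* .
\]
If $i=1$, then $\nu$ is trivial.

We use the following standard facts about an abelian variety $A$ and its Tate module $V_rA$, where $r$ is a prime different from the characteristic.
\begin{enumerate}
\item[(A1)] The map $\End A\otimes\Q_r\to\End V_rA$ is injective.
The characteristic polynomial of an endomorphism has integer coefficients, and its determinant is its degree \cite[\S19, Theorems 3 and 4]{Mumford}.
Consequently $V_rA$ is free over $E\otimes\Q_r$ for every subfield $E\subset\End A\otimes\Q$, since the characteristic polynomial of a primitive element of $E$ is a power of its minimal polynomial.
\item[(A2)] If $A$ is polarized and $\pi\in\End A$ satisfies $\pi^\dagger\pi=q\in\Z$, then the complex roots of the characteristic polynomial of $\pi$ have absolute value $\sqrt q$ \cite[\S21, Application II]{Mumford}.
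\item[(A3)] An automorphism of a polarized abelian variety which is trivial on $A[t]$ for some $t\ge3$ is the identity \cite[\S21, Theorem 5]{Mumford}.
\item[(A4)] Over a local field, $A$ has semistable reduction if the points of $A[t]$ are rational for some $t\ge3$ prime to the residue characteristic \cite[Proposition 4.7]{SGA7}.
\end{enumerate}

The first lemma and its proof are well known.

\begin{lemma} \label{good}
A QM-abelian variety which satisfies the hypothesis of (A4) has good reduction.
\end{lemma}

\begin{proof}
Let $Y$ be the geometric character group of the toric part of the reduction.
Then $Y\otimes\Q$ is a vector space over the division algebra $B$, and its dimension over $\Q$ is at most $2d<\dim_\Q B$.
So $Y=0$.
\end{proof}

\begin{lemma} \label{quadratic}
Let $A$ be a $*$-polarized QM-abelian variety over $\overline{\F}_\ell$, let $q$ be a power of $\ell$, and let $\pi$ be an $O_B$-linear endomorphism with $\pi^\dagger\pi=q$.
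Then $\pi$ satisfies a polynomial of the form \eqref{weil} whose roots lie in $FR_B(q)$.
\end{lemma}

\begin{proof}
Put $a=\pi+\pi^\dagger=\pi+q\pi^{-1}$, so that $\pi^2-a\pi+q=0$.
Choose a prime $r\ne\ell$ and an embedding $\Q_r\to\C$.
The Weil pairing makes $V=V_rA\otimes_{\Q_r}\C$ a symplectic space on which $\dagger$ is the adjoint.
Under $B\otimes_\Q\C=M_2(\C)^d$ we have $V=\bigoplus_j V_j$, and $\dim V_j=4$ by (A1).

Let $e_j$ be the matrix $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ in the $j$-th factor.
It is a self-adjoint idempotent, so $e_jV$ is a symplectic plane, stable under $\pi$ and $\pi^\dagger$.
On a symplectic plane the sum of an endomorphism and its adjoint is a scalar, namely its trace.
Hence $a$ is a scalar on $e_jV$, and, as it commutes with $B$, on $V_j$.
Thus $a$ acts as an element of $F\otimes\C$, and $a\in F$ by the injectivity in (A1).
Since $\pi$ and $\pi^\dagger$ commute and are integral over $\Z$, we have $a\in O_F$.
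The bounds $|a|_v\le2\sqrt q$ follow from (A2).

It remains to show that if $a=0$ and $\ell\nmid\Delta$, then $L=F(\pi)\simeq F(\sqrt{-q})$ splits $B$.
Let $w$ be a place of $L$ above a prime $r\ne\ell$.
By (A1) the $w$-component of $V_rA$ is a $B\otimes_FL_w$-module of dimension $2$ over $L_w$, so $B\otimes_FL_w$ is not a division algebra.
Above $\ell$ and $\infty$ the algebra $B$ is already split.
So $B\otimes_FL$ is split everywhere locally, and hence split.
\end{proof}

\section{Characters over local fields} \label{sec:local}

In this section $k$ is a local field with residue field $\F_q$ of characteristic $\ell$.
By Lemma \ref{good}, a QM-abelian variety $A$ over $k^{\mathrm{sep}}$ comes from an abelian scheme over the integers of a finite extension of $k$.
So it has a reduction $\tilde A$ over $\overline{\F}_q$.
Points, homomorphisms and polarizations reduce as well, and reduction is injective on torsion of order prime to $\ell$.

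\begin{lemma} \label{frobenius}
Let $A$ be a QM-abelian variety over $k^{\mathrm{sep}}$ with any polarization $\lambda$.
Let $\sigma\in G_k$ be a Frobenius element and $u\colon{}^\sigma(A,\lambda)\to(A,\lambda)$ an $O_B$-linear isomorphism.
Then the map $P\mapsto u(\sigma P)$ reduces to an $O_B$-linear endomorphism $\pi$ of $\tilde A$ with $\pi^\dagger\pi=q$.
\end{lemma}

\begin{proof}
As $\sigma$ induces the $q$-th power map on $\overline{\F}_q$, the reduction of ${}^\sigma A$ is $\tilde A^{(q)}$, and $\sigma P$ reduces to $\Fr(\tilde P)$, where $\Fr\colon\tilde A\to\tilde A^{(q)}$ is the relative Frobenius.
Take $\pi=\tilde u\circ\Fr$.
Both factors are $O_B$-linear, and
$\pi^\vee\tilde\lambda\pi=\Fr^\vee\tilde\lambda^{(q)}\Fr=q\tilde\lambda$.
\end{proof}

\begin{proposition} \label{value}
Suppose that $k$ has characteristic zero, that $p\ne\ell$, and that $x\in M_0^B(p_F)(k)$.
If $g\in\cG$ lies above a Frobenius element, then $\nu(g)=\beta\bmod\fP$ for some $\beta\in FR_B(q)$.
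\end{proposition}

\begin{proof}
The endomorphism $\pi$ attached to $g$ by Lemma \ref{frobenius} acts on the reduction of $C$ as the scalar $\nu(g)$.
So $\nu(g)$ is a root modulo $\fP$ of the polynomial given by Lemma \ref{quadratic}.
\end{proof}

The next theorem implies Theorems \ref{intro:Gamma1} and \ref{intro:torsion}.
It is not used in Section \ref{sec:global}.

\begin{theorem} \label{local}
We have $p\le(1+\sqrt q)^{4d}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k$ has characteristic zero and $M_1^B(p_F)(k)\ne\varnothing$;
\item[(b)] some QM-abelian variety over $k$ has a rational point of prime order $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $p\ne\ell$.
In case (a) apply Lemma \ref{frobenius} to an element of $\cG$, recalling that $\nu=1$.
In case (b) apply it to a polarization defined over $k$ and the canonical $u$.
In both cases $1-\pi$ kills a point of order $p$.
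So $p$ divides $\deg(1-\pi)$, which by (A1) and (A2) is nonzero and at most $(1+\sqrt q)^{4d}$.
\end{proof}

\section{Characters over global fields} \label{sec:global}

From here on $k$ is a Galois number field containing $F$.
Put
\[
G=\Gal(k/\Q),\qquad h=h_k,\qquad n=\#\GL_{4d}(\Z/12),\qquad m=n^2 .
\]
Let $\cE$ be the finite set of elements $\varepsilon=\sum_\sigma b_\sigma\sigma\in\Z[G]$ with $0\le b_\sigma\le m$.
For an element or an ideal $\alpha$ of $k$ write $\alpha^\varepsilon=\prod_\sigma\sigma(\alpha)^{b_\sigma}$.
For each prime $\fq$ of $k$ choose a generator $\alpha_\fq$ of $\fq^h$, and define the algebraic integer
\[
D(\varepsilon,\fq)=\prod_{\beta\in FR_B(N(\fq))}\bigl(\alpha_\fq^\varepsilon-\beta^{mh}\bigr).
\]
None of this depends on $p_F$.
We shall show that a rational point makes these numbers vanish modulo $\fP$ for one $\varepsilon$ and all $\fq\nmid p$, and then that no $\varepsilon$ makes all of them vanish.

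\begin{lemma} \label{model}
Let $x\in M_0^B(p_F)(k)$, and let $\cH$ be the kernel of the action of $\cG$ on $A[12]$.
\begin{enumerate}
\item[(a)] The projection identifies $\cH$ with $G_{k'}$ for a Galois extension $k'/k$ of degree dividing $n$.
The action of $\cH$ on $A(\overline k)$ is the Galois action for a model of $A$ over $k'$ with good reduction everywhere.
\item[(b)] The character $\nu^m$ factors through a character $\varphi$ of $G_k$, given by $\varphi(\sigma)=\nu(\sigma^n)^n$.
It is unramified at all finite and infinite places not above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (A3) the map $\cH\to G_k$ is injective, and its image is normal of index dividing $n$.
Choose a model of $X$ over a finite extension $k_0$ of $k$ over which the points of $A[12]$ are rational.
It gives a section $G_{k_0}\to\cH$, so the image is open, say $G_{k'}$.
The isomorphisms $u$ with $(\sigma,u)\in\cH$ satisfy the cocycle condition because $\cH$ is a group, and on $G_{k_0}$ they come from the chosen model.
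By Galois descent for projective varieties, $A$ and its $O_B$-action descend to $k'$.
The $12$-torsion points of this model are rational, so Lemma \ref{good} applies at every prime, with $t=3$ or $4$.

(b) If $g$ lies above $\sigma$, then $g^n$ is the element of $\cH$ identified with $\sigma^n$.
This gives the formula.
If $\sigma$ is in an inertia group at a prime not above $p$, then $\sigma^n$ acts trivially on $C$ by good reduction.
If $\sigma$ is a complex conjugation, then $\sigma^n=1$.
\end{proof}

To describe $\varphi$ above $p$ we recall the tame characters.
Let $K$ be a finite extension of $\Q_p$ and $\kappa$ a subfield of its residue field.
Define $\theta_{K,\kappa}\colon I_K\to\kappa^*$ by sending $\sigma$ to the residue of $\sigma(y)/y$, where $y^{\#\kappa-1}$ is a uniformizer of $K$.
From the definition, $\theta_{K,\kappa_0}=N_{\kappa/\kappa_0}\circ\theta_{K,\kappa}$ for $\kappa_0\subset\kappa$, and $\theta_{K,\kappa}=\theta_{K',\kappa}^{\,e}$ on $I_{K'}$ if $K'/K$ has ramification index $e$.
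We quote two results.
\begin{enumerate}
\item[(T1)] \cite[Th\'eor\`eme 3.4.3]{Raynaud}
Let $Z$ be a finite flat commutative group scheme over $O_K$.
Suppose that $Z(\overline K)$ is a line over a field $\F\simeq\kappa$, on which $G_K$ acts by a character $\mu\colon G_K\to\F^*$.
Then $\mu|_{I_K}=\prod_\tau(\tau\circ\theta_{K,\kappa})^{c_\tau}$, where $\tau$ runs over the isomorphisms $\kappa\to\F$ and $0\le c_\tau\le e(K/\Q_p)$.
\item[(T2)] \cite[\S1.5, Proposition 3]{Serre}
Let $\kappa$ be the whole residue field, and let the reciprocity map $\rec_K$ send uniformizers to Frobenius elements.
Then $\theta_{K,\kappa}(\rec_Kz)$ is the residue of $z^{-1}$ for every $z\in O_K^*$.
\end{enumerate}

\begin{proposition} \label{congruence}
Suppose that $p$ is unramified in $k$ and that $M_0^B(p_F)(k)\ne\varnothing$.
Then there is an $\varepsilon\in\cE$ such that $D(\varepsilon,\fq)\in\fP$ for every prime $\fq\nmid p$ of $k$.
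\end{proposition}

\begin{proof}
Choose a point and take $k'$ and $\varphi$ from Lemma \ref{model}.
Let $w\mid p$ be a prime of $k$, with completion $K$ and residue field $\kappa$.
Let $K'$ be a completion of $k'$ above $w$.
Then $e=e(K'/\Q_p)=e(K'/K)$ divides $n$.
Since $w$ is conjugate to a prime above $p_F$, the field $\kappa$ has a subfield $\kappa_0\simeq\F_{p_F}$.

Any $\F_{p_F}$-line in $C$ is stable under $G_{K'}$, and its closure in the abelian scheme over $O_{K'}$ is finite and flat.
Apply (T1) to it with $\kappa_0$, and write $N_{\kappa/\kappa_0}$ as a product of conjugates.
This gives
\[
\nu|_{I_{K'}}=\prod_{\tau\colon\kappa\to\overline{\F}_p}(\tau\circ\theta_{K',\kappa})^{c_\tau},\qquad 0\le c_\tau\le e .
\]
For $\sigma\in I_K$ we have $\sigma^n\in I_{K'}$ and
$\theta_{K',\kappa}(\sigma^n)^n=\theta_{K,\kappa}(\sigma^n)^{n/e}=\theta_{K,\kappa}(\sigma)^{m/e}$.
Therefore
\[
\varphi|_{I_K}=\prod_\tau(\tau\circ\theta_{K,\kappa})^{b_{w,\tau}},\qquad b_{w,\tau}=c_\tau m/e\in\{0,\dots,m\}.
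\]

The pairs $(w,\tau)$ correspond to the ring homomorphisms $O_k\to\overline{\F}_p$.
As $p$ is unramified, each of these is $\alpha\mapsto\sigma(\alpha)\bmod\fP$ for exactly one $\sigma\in G$.
So the integers $b_{w,\tau}$ define an element $\varepsilon\in\cE$.
Now let $\fq\nmid p$.
By Lemma \ref{model}(b) and (T2), the reciprocity law $\prod_v\varphi(\rec_{k_v}\alpha_\fq)=1$ reads
\[
\varphi(\Frob_\fq)^h=\prod_{w,\tau}\tau(\alpha_\fq\bmod w)^{b_{w,\tau}}=\alpha_\fq^\varepsilon\bmod\fP .
\]
By Proposition \ref{value} over $k_\fq$, the left side is $\beta^{mh}\bmod\fP$ for some $\beta\in FR_B(N(\fq))$.
\end{proof}

The next three lemmata involve neither abelian varieties nor $p_F$.

\begin{lemma} \label{supersingular}
Let $q$ be an odd power of a prime $\ell\nmid n_{\lcm}\Delta$, and let $\beta\in FR(q)$.
If $\beta^2/q$ is a unit, then $\beta^2=-q$.
\end{lemma}

\begin{proof}
All conjugates of $\zeta=\beta^2/q$ have absolute value $1$, so $\zeta$ is a root of unity.
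It lies in $F(\beta)$, so its order divides $n_{\lcm}$, and $\ell$ is unramified in $F(\zeta)$.
But $\ell$ ramifies in $F(\beta)$, because $(\beta)^2=(q)$.
Hence $F\subset F(\zeta)\subsetneq F(\beta)$, which forces $\zeta\in F$ and $\beta\notin F$.
With $a$ as in \eqref{weil} we get $a\beta=\beta^2+q\in F$, so $a=0$.
\end{proof}

Call $\varepsilon\in\cE$ \emph{exceptional} if $D(\varepsilon,\fq)=0$ for every prime $\fq$ of $k$.
In that case each $\fq$ has a $\beta_\fq\in FR_B(N(\fq))$ with $\alpha_\fq^\varepsilon=\beta_\fq^{mh}$.
Taking $h$-th roots of ideals in $k(\beta_\fq)$, we obtain
\begin{equation} \label{ideals}
\fq^\varepsilon=(\beta_\fq)^m .
\end{equation}

\begin{lemma} \label{ink}
Suppose that condition (3) of Theorem \ref{intro:main} holds and that $\varepsilon$ is exceptional.
If $\fq$ lies above a prime $\ell$ which is totally split in $k$, then $\beta_\fq\in k$.
\end{lemma}

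\begin{proof}
Otherwise the nontrivial automorphism of $k(\beta_\fq)/k$ sends $\beta_\fq$ to $\ell/\beta_\fq$.
Multiplying \eqref{ideals} by its conjugate gives $\fq^{2\varepsilon}=(\ell)^m$.
The primes $\sigma(\fq)$, $\sigma\in G$, are distinct, so $2\varepsilon=m\sum_\sigma\sigma$.

Now take a prime $\fq_0\mid\ell_0$, whose norm $q$ is an odd power of $\ell_0$.
By \eqref{ideals} we have $(\beta_{\fq_0})^{2m}=\fq_0^{2\varepsilon}=(q)^m$.
So $\beta_{\fq_0}^2/q$ is a unit, and $\beta_{\fq_0}=\pm\sqrt{-q}$ by Lemma \ref{supersingular}.
But these two numbers are not in $FR_B(q)$, since $F(\sqrt{-q})=F(\sqrt{-\ell_0})$ does not split $B$.
\end{proof}

\begin{lemma} \label{hilbert}
Suppose that conditions (1), (3) and (4) of Theorem \ref{intro:main} hold and that some $\varepsilon$ is exceptional.
Then $k$ contains the Hilbert class field of an imaginary quadratic field.
\end{lemma}

\begin{proof}
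Let $\ell$ be totally split in $k$, and choose $\fq\mid\ell$.
Put $\beta=\beta_\fq$ and $L=F(\beta)$, so that $L\subset k$ by Lemma \ref{ink}.
As $\sqrt\ell\notin F$, the discriminant $a^2-4\ell$ is totally negative, and $L$ is a totally imaginary quadratic extension of $F$.
Since $\beta\overline\beta=\ell$, the ideal $\beta O_L$ is a product of $d$ distinct primes above $\ell$, one from each complex conjugate pair.

We claim that $\beta O_L=\fa O_L$ for a prime $\fa\mid\ell$ of an imaginary quadratic field $M\subset L$.
If $d=1$, take $M=L$.
If $d=2$, then $L$ is biquadratic by (4), and $\beta O_L=\fr\cdot\rho(\fr)$ for a prime $\fr$ and an involution $\rho\in\Gal(L/\Q)$ other than complex conjugation.
Take for $M$ the fixed field of $\rho$, and $\fa=\fr\cap M$.

By \eqref{ideals} we have $\fq^\varepsilon=\fa^mO_k$.
Comparing the stabilizers in $G$ of the two sides gives
\[
\{\sigma\in G:\sigma\varepsilon=\varepsilon\}=\Gal(k/M).
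\]
Hence $M$ does not depend on $\ell$.

The ideal $\fa^d=(N_{L/M}\beta)$ is principal.
So is $\fa^h$, because $\fa$ is the norm of a prime of $k$.
By (1), $\fa$ is principal, and so $\ell$ is totally split in the Hilbert class field $H$ of $M$.
Thus every prime which is totally split in $k$ is totally split in $H$.
For Galois number fields this implies $H\subset k$, by Bauer's theorem \cite[VII, (13.9)]{Neukirch}.
\end{proof}

\begin{theorem} \label{global}
Under the hypotheses of Theorem \ref{intro:main} or of Theorem \ref{intro:variant}, there are only finitely many $p_F$ with $M_0^B(p_F)(k)\ne\varnothing$.
\end{theorem}

\begin{proof}
No $\varepsilon\in\cE$ is exceptional.
This follows from Lemma \ref{hilbert} and condition (2) in the first case, and from Lemma \ref{ink} with $\ell=\ell_1$ in the second.
So for each $\varepsilon$ we can choose a prime $\fq_\varepsilon$ with $D(\varepsilon,\fq_\varepsilon)\ne0$.
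Then
\[
R=\disc(k)\prod_{\varepsilon\in\cE}N(\fq_\varepsilon)\,D(\varepsilon,\fq_\varepsilon)
\]
is a nonzero algebraic integer which does not depend on $p_F$.
If $M_0^B(p_F)(k)\ne\varnothing$, then $R\in\fP$ by Proposition \ref{congruence}.
Hence $p$ divides the nonzero integer $N_{\Q(R)/\Q}(R)$.
\end{proof}

\begin{remark}
The number $R$ is computable, since each $\fq_\varepsilon$ is found by a finite search.
The price of the large exponent $m$ is that the resulting bound on $p$ is of no numerical use.
For explicit computations the sharper exponents of \cite{AraiIII,Matsuda} remain preferable.
\end{remark}

\begin{thebibliography}{SGA7}

\bibitem[Ara12]{AraiII}
K.~Arai, \emph{Algebraic points on Shimura curves of $\Gamma_0(p)$-type (II)}, arXiv:1205.3596.

\bibitem[Ara13]{AraiIII}
K.~Arai, \emph{Algebraic points on Shimura curves of $\Gamma_0(p)$-type (III)}, arXiv:1303.5270.

\bibitem[AM14]{AM}
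K.~Arai and F.~Momose, \emph{Algebraic points on Shimura curves of $\Gamma_0(p)$-type}, J. Reine Angew. Math. \textbf{690} (2014), 179--202.

\bibitem[Cla04]{Clark}
P.~L.~Clark, \emph{Bounds for torsion on abelian varieties with integral moduli}, arXiv:math/0407264.

\bibitem[SGA7]{SGA7}
A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, Expos\'e IX of SGA 7 I, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[LV14]{LV}
E.~Larson and D.~Vaintrob, \emph{Determinants of subquotients of Galois representations associated with abelian varieties}, J. Inst. Math. Jussieu \textbf{13} (2014), 517--559.

\bibitem[Mat23]{Matsuda}
K.~Matsuda, \emph{Rational points on Shimura varieties classifying abelian varieties with quaternionic multiplication}, arXiv:2311.10668.

\bibitem[Maz78]{Mazur}
B.~Mazur, \emph{Rational isogenies of prime degree}, Invent. Math. \textbf{44} (1978), 129--162.

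\bibitem[Mom95]{Momose}
F.~Momose, \emph{Isogenies of prime degree over number fields}, Compositio Math. \textbf{97} (1995), 329--348.

\bibitem[Mum70]{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Neu99]{Neukirch}
J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Ray74]{Raynaud}
M.~Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[RdVP14]{RdVP}
V.~Rotger and C.~de Vera-Piquero, \emph{Galois representations over fields of moduli and rational points on Shimura curves}, Canad. J. Math. \textbf{66} (2014), 1167--1200.

\bibitem[Ser72]{Serre}
J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[ST68]{ST}
J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. (2) \textbf{88} (1968), 492--517.

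\end{thebibliography}

\end{document}
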